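\documentclass[smallcondensed,final]{svjour3}

\usepackage{amsmath,amssymb}
\usepackage{booktabs}

\newcommand{\ie}{i.\,e.}
\newcommand{\Ep}{E_{\mathrm{p}}}
\newcommand{\Hp}{H_{\mathrm{p}}}
\newcommand{\nanc}{N_{\mathrm{a}}}
\newcommand{\nmin}{N_{\mathrm{a}}^{\mathrm{min}}}
\newcommand{\logs}{\log^{*}}
\renewcommand{\descriptionlabel}[1]{\hspace{\labelsep}\textbf{#1}}

\title{A residue-number strategy for finding exact $2$-body Hamiltonians of the $p$-spin model with a near-minimal number of ancillae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A residue-number strategy for finding exact $2$-body Hamiltonians\dots}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A $p$-body model can be run on a $2$-body quantum annealer only at the price of ancillary qubits. We study this price for the ferromagnetic $p$-spin model on $N$ qubits, for which the known general construction uses about $2\sqrt{N}$ ancillae. We give an explicit $2$-body Hamiltonian that reproduces the whole spectrum exactly, separates all spurious levels by any prescribed energy, and has $O(p\log N\cdot 2^{\logs N})$ ancillae, where $\logs$ is the iterated logarithm. We also prove that $\log_2[(N+1)/p]$ ancillae are necessary, whatever the couplings. For each fixed $p\ge3$, the minimum number of ancillae is thus determined up to a factor $O(2^{\logs N})$. A second lower bound shows that the minimum is polylogarithmic in $N$ if and only if $p$ is, and that it equals $N^{1/2+o(1)}$ when $p$ is proportional to $N$.
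\end{abstract}

\section{Introduction}

Adiabatic quantum computation encodes the solution of an optimization problem in the ground state of a spin Hamiltonian~\cite{farhi,albash}. Quantum annealers offer local fields and $2$-body couplings, whereas many cost functions involve three or more spins at a time. A standard example is the ferromagnetic $p$-spin model~\cite{jorg,bapst}, which couples all groups of $p$ out of $N$ qubits. Such a model has to be replaced by an effective $2$-body one, acting on the original qubits and on $\nanc$ ancillae. Since qubits are scarce, one would like to know how small $\nanc$ can be.

Acampora \emph{et al.}~\cite{acampora} searched for the effective Hamiltonian with a genetic algorithm. They reproduced the spectrum approximately for $p=3$ and $N=3,4$, and left open both the treatment of larger $N$ and $p$ and the prediction of the minimum number of ancillae. Several exact methods apply to this problem. The AND embedding~\cite{biamonte} takes about $N^2/4$ ancillae already for $p=3$~\cite{babbush}. Permutation symmetry lowers the count to $O(N)$~\cite{anthony,chancellor}, and Boros, Crama and Rodr\'iguez-Heck~\cite{boros} reached $2\lceil\sqrt{N+1}\rceil$ for every symmetric energy. To our knowledge, this is the best published bound covering the $p$-spin model; the logarithmic bounds of Ref.~\cite{boros} concern special functions, such as parity or a single monomial. One can do better by storing the magnetization in binary and translating a multiplication circuit gate by gate. The recent circuits of size $O(n(\log n)^{1/2+\epsilon})$ for $n$-bit multiplication (see Ref.~\cite{tomar}, Section~5.8, where this bound is credited to Zhou) then give $O(\log N(\log\log N)^{1/2+\epsilon})$ ancillae at fixed $p$. This route is unlikely to lead much further because, under a variant of the exponential time hypothesis, multiplication circuits need $\Omega(n\sqrt{\log n})$ gates~\cite{tomar}.

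In this paper, we go below all these bounds. For $3\le p\le N$, we prove that the minimum number of ancillae obeys
\begin{equation}\label{eq:main}
    \log_2\frac{N+1}{p}\;\le\;\nmin\;\le\;C\,p\log_2N\cdot2^{\logs N},
\end{equation}
with an absolute constant $C$. The factor $2^{\logs N}$ grows more slowly than any fixed iterate of the logarithm, and is at most $32$ for $N\le2^{65536}$. We also prove that a polynomial dependence on $p$ cannot be avoided. In particular, almost $\sqrt N$ ancillae are needed when $p$ is proportional to $N$, a regime in which the model with odd $p$ mimics the Grover search.

Our construction applies the Chinese remainder theorem recursively. This idea was used by Horie and Watanabe~\cite{horie} to express $n$-bit factorization by Boolean formulas with $O(n^{1+\epsilon})$ variables, and by Hollmann \emph{et al.}~\cite{hollmann} in computer arithmetic. What we add is the observation that, in a $2$-body Hamiltonian, the conversion between an integer and \emph{all} its residues can be imposed by one linear equation. The conversion therefore costs only as many qubits as are needed to store the numbers, and each layer of the recursion shortens the operands exponentially while roughly doubling their total length.

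The paper proceeds as follows. Section~\ref{sec:problem} defines the model and the notion of exact embedding. Section~\ref{sec:method} describes the components of the construction. In Section~\ref{sec:results}, we count the ancillae, prove the lower bounds and discuss the use of the effective model for annealing. Section~\ref{sec:conclusions} collects our conclusions and the questions that remain open.

\section{Problem definition}
\label{sec:problem}

We label the computational basis of $N$ qubits by $x\in\{0,1\}^N$, so that $\sigma_i^z$ has eigenvalue $1-2x_i$. Let $w=\sum_ix_i$ be the Hamming weight and $S=N-2w$ the magnetization. The $p$-spin Hamiltonian and its classical energy are
\begin{equation}\label{eq:pspin}
    \Hp=-N\left(\frac1N\sum_{i=1}^N\sigma_i^z\right)^{p},
    \qquad
    \Ep(x)=-N^{1-p}S^p .
\end{equation}
We assume $3\le p\le N$ throughout. Notice that $|S|\le N$ and $|\Ep|\le N$.

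An effective model has $M=N+\nanc$ binary variables $z=(x,y)$, where $y\in\{0,1\}^{\nanc}$ describes the ancillae. Its energy is
\begin{equation}\label{eq:effective}
    \Ep'(z)=c_0+\sum_{i=1}^Mc_iz_i+\sum_{1\le i<j\le M}d_{i,j}z_iz_j ,
\end{equation}
with real parameters. The substitution $z_i\to(1-\sigma_i^z)/2$ turns it into a diagonal $2$-body Hamiltonian $\Hp'$. As in Ref.~\cite{acampora}, any two qubits may be coupled.

We call $\Ep'$ an \emph{exact embedding} with separation $\delta>0$ if, for each $x$, there is an ancilla configuration $y(x)$ such that
\begin{equation}\label{eq:exact}
    \Ep'(x,y(x))=\Ep(x),
    \qquad
    \Ep'(x,y)\ge\max\Ep+\delta\quad\text{for all }y\ne y(x).
\end{equation}
The lowest $2^N$ levels of $\Hp'$ then coincide with the spectrum of $\Hp$, degeneracies included, and the original eigenvectors are read off the first $N$ qubits. This is the target that the genetic algorithm of Ref.~\cite{acampora} approximates. We denote by $\nmin=\nmin(N,p)$ the least number of ancillae with which an exact embedding exists for every $\delta>0$.

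A weaker requirement is that $\Ep'$ be a \emph{quadratization}~\cite{anthony,boros}, \ie,
\begin{equation}\label{eq:quadratization}
    \min_y\Ep'(x,y)=\Ep(x)\qquad\text{for all }x.
\end{equation}
We prove the upper bound for exact embeddings and the lower bounds for quadratizations, so that all our bounds hold for both notions.

From now on, $\log$ is the logarithm in base two. We set $\tau_0=1$ and $\tau_{j+1}=2^{\tau_j}$, and define $\logs u$ as the least $j$ with $u\le\tau_j$.

\section{A residue number system for building the effective Hamiltonian}
\label{sec:method}

The square of a linear form contains at most $2$-body terms. Any number of linear equations can therefore be imposed through penalties without adding qubits, however long the equations and however large their coefficients~\cite{lucas}. Our plan is to write a linear system in few binary unknowns whose only solution displays the digits of $S^p$. We first define the building blocks of this system, then the penalty function, and finally the arithmetic operators.

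\subsection{Gadget structure}

A \emph{register} of length $\ell$ is a group of $\ell$ new binary variables $y_0,\dots,y_{\ell-1}$, which we identify with the linear form $\sum_j2^jy_j$. It represents each integer in $[0,2^\ell)$ in exactly one way.

Let $g$ be an integer-valued function on a finite set $\mathcal{D}$ of integer vectors. A \emph{gadget} for $g$ consists of a system of linear equations and of an affine form, called the \emph{output}. Both have integer coefficients and involve the input $a$ and some binary variables $y$. We require that, for every $a\in\mathcal{D}$, the system have exactly one binary solution $y$, and that the output equal $g(a)$ at this solution. The \emph{size} of the gadget is the number of variables in $y$.

Gadgets can be chained. Suppose that a linear system has a unique binary solution, at which certain integer affine forms take a value in $\mathcal{D}$. If we substitute these forms for the input of a gadget with new variables, the joint system again has a unique solution: the old equations fix the old variables, and the gadget then fixes the new ones. The behavior of a gadget on inputs outside $\mathcal{D}$ is irrelevant, as such inputs occur only when an earlier equation is violated.

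\subsection{Penalty function}

Suppose that we have a gadget with input $x\in\{0,1\}^N$ and output $S^p$. We add a register $R$ of length $\ell_R=\lceil\log(2N^p+1)\rceil$ and an equation stating that $R-N^p$ equals the output. We write all the equations as $L_j(x,y)=0$ and define
\begin{equation}\label{eq:hamiltonian}
    \Ep'(x,y)=N-N^{1-p}R+(4N+\delta)\sum_jL_j(x,y)^2 .
\end{equation}
Since $z_i^2=z_i$, this energy has the form~\eqref{eq:effective}.

\begin{lemma}\label{lem:penalty}
For every $\delta>0$, the energy~\eqref{eq:hamiltonian} is an exact embedding with separation $\delta$.
\end{lemma}

\begin{proof}
The integer $S^p+N^p$ lies in $[0,2N^p]$ and fits in $R$. Hence, for each $x$, the equations have a unique solution $y(x)$, whose energy is $N-N^{1-p}(S^p+N^p)=\Ep(x)$. For any other $y$, some $L_j$ is a nonzero integer. Moreover, $R<2^{\ell_R}\le4N^p$ in every configuration. It follows that $\Ep'(x,y)>N-4N+(4N+\delta)\ge\max\Ep+\delta$. \qed
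\end{proof}

\subsection{Arithmetic operators}
\label{sec:operators}

The gadget for $S^p$ is assembled from four operators. The first two compute $a^2$ for an integer $a\in[0,2^n)$, for small and large $n$ respectively. We call the result the $n$-bit squaring gadget and denote its size by $\alpha(n)$.

\begin{description}
\item[Direct squaring] For $n\le64$, we introduce bits $a_0,\dots,a_{n-1}$ and two further bits $y_{i,j},y'_{i,j}$ for each pair $i<j$, subject to
\begin{equation}\label{eq:and}
    a=\sum_i2^ia_i,\qquad a_i+a_j=2y_{i,j}+y'_{i,j}.
\end{equation}
The solution is unique and has $y_{i,j}=a_ia_j$. Thus the output $\sum_i4^ia_i+\sum_{i<j}2^{i+j+1}y_{i,j}$ equals $a^2$, and $\alpha(n)=n^2$.

\item[Residue squaring] For $n>64$, we set
\begin{equation}\label{eq:kt}
    k=\lceil\log n\rceil+3<n,\qquad t=\left\lceil\frac{2n}{k-1}\right\rceil ,
\end{equation}
and pick $t$ distinct primes $q_1,\dots,q_t$ between $2^{k-1}$ and $2^k$. There are enough of them. Indeed, for $u\ge20.5$ the interval $(u,2u]$ contains more than $3u/(5\ln u)$ primes (Ref.~\cite{rosser}, Eq.~(3.8)), and this number exceeds $2n/(k-1)$ when $u=2^{k-1}\ge4n$. We define the constants
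\begin{equation}
    Q=\prod_{i=1}^tq_i,\qquad Q_i=Q/q_i,\qquad r_i=Q_i\bmod q_i ,
\end{equation}
and note that $Q>2^{(k-1)t}\ge4^n$ and $t<2^k$. The gadget has registers $u_i$, $\bar u_i$ ($i=1,\dots,t$) and $\kappa$ of length $k$, a register $\lambda$ of length $3k$, and an output register $b$ of length $2n$. Each $u_i$ is fed to its own copy of the $k$-bit squaring gadget, whose output we call $s_i$. The remaining equations are
\begin{align}
    u_i+\bar u_i&=q_i-1\qquad(i=1,\dots,t),\label{eq:range}\\
    a+Q\kappa&=\sum_{i=1}^tQ_iu_i,\label{eq:down}\\
    b+Q\lambda&=\sum_{i=1}^tr_iQ_is_i.\label{eq:up}
\end{align}
Lemma~\ref{lem:residue} below shows that they force $b=a^2$. The size is
\begin{equation}\label{eq:recursion}
    \alpha(n)=t\,[\alpha(k)+2k]+2n+4k .
\end{equation}

\item[Multiplication] Let the inputs be integers with $|a|,|a'|\le B$, where $B$ is a positive integer, and put $n_B=\lceil\log(4B+1)\rceil$. The two numbers $a+2B\pm a'$ lie in $[0,4B]$. We feed them to two $n_B$-bit squaring gadgets, whose outputs $s_\pm$ satisfy $s_+-s_-=4aa'+8Ba'$. We then add a register $v$ of length $2n_B$ and the equation
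\begin{equation}
    4(v-B^2)=s_+-s_--8Ba' .
\end{equation}
Its only solution is $v=aa'+B^2\in[0,2B^2]$, which fits in the register. This is a gadget for $aa'$, with output $v-B^2$ and size $2\alpha(n_B)+2n_B$.

\item[Powering] Let $J=\lfloor\log p\rfloor$ and $e_j=\lfloor p/2^j\rfloor$, so that $e_J=1$, $e_0=p$ and $e_{j-1}\in\{2e_j,2e_j+1\}$. We start from $S$, which is an integer affine form in $x$. For $j=J,\dots,1$, we multiply $S^{e_j}$ by itself and, if $e_{j-1}$ is odd, we multiply the result by $S$. In both multiplications we take $B=N^{e_{j-1}}$. The last output is $S^p$.
\end{description}

\begin{lemma}\label{lem:residue}
For every $n>64$, residue squaring is a gadget for $a^2$ on the integers $0\le a<2^n$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, the $k$-bit gadget being either direct or covered by the induction hypothesis. Equation~\eqref{eq:range} says that $0\le u_i<q_i$ and determines $\bar u_i$ from $u_i$. Modulo $q_i$, Eq.~\eqref{eq:down} reads
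\begin{equation}\label{eq:residue}
    Q_iu_i\equiv a\pmod{q_i}.
\end{equation}
As $Q_i$ is invertible modulo $q_i$, exactly one $u_i\in[0,q_i)$ satisfies it. With these values, $\sum_iQ_iu_i$ is congruent to $a$ modulo every $q_i$, hence modulo $Q$, and lies in $[0,tQ)$. Since $0\le a<Q$, Eq.~\eqref{eq:down} holds for exactly one integer $\kappa$. It satisfies $0\le\kappa<t<2^k$ and so fits in its register.

The $k$-bit gadgets now have unique solutions, with $s_i=u_i^2$. Let $T$ be the right-hand side of Eq.~\eqref{eq:up}. By Eq.~\eqref{eq:residue},
\begin{equation}
    T\equiv r_iQ_iu_i^2\equiv(Q_iu_i)^2\equiv a^2\pmod{q_i}
\end{equation}
for every $i$, so that $T\equiv a^2\pmod Q$. Both $b$ and $a^2$ lie in $[0,4^n)\subset[0,Q)$. Therefore, Eq.~\eqref{eq:up} holds if and only if $b=a^2$ and $\lambda=\lfloor T/Q\rfloor$. Finally, $r_iQ_i<Q$ and $s_i<4^k$ give $0\le\lambda<t\,4^k<2^{3k}$, so $\lambda$ fits in its register too. \qed
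\end{proof}

\section{Ancilla counts and results}
\label{sec:results}

We now assess the construction. We begin with the simpler embeddings that serve as benchmarks, and solve the recursion~\eqref{eq:recursion}. We then state and prove the bounds on $\nmin$, and close with their meaning for quantum annealing.

\subsection{Benchmark set-up}
\label{sec:benchmarks}

In each of the three schemes below, quadratic penalties determine the ancillae uniquely, and $\Ep$ becomes quadratic once the penalties vanish. A large enough penalty weight then gives an exact embedding with any separation.

The first scheme is the AND embedding for $p=3$~\cite{biamonte,babbush}. The qubits are split into two halves, and an ancilla stores the product of each pair lying in the same half. Every triple contains such a pair, so $\lfloor(N-1)^2/4\rfloor$ ancillae suffice. For $N=3,4$, these are the ancillae used in Ref.~\cite{acampora}.

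The second is the one-hot scheme of Ref.~\cite{boros}, valid for all $p$. With $\ell=\lceil\sqrt{N+1}\rceil$, it uses bits $y_i,y'_i$ ($0\le i<\ell$) subject to $\sum_iy_i=\sum_iy'_i=1$ and $w=\sum_i i(\ell y_i+y'_i)$. The coupling between $y_i$ and $y'_j$ is the energy at weight $\ell i+j$. Hence
\begin{equation}\label{eq:onehot}
    \nmin\le2\left\lceil\sqrt{N+1}\right\rceil .
\end{equation}

The third, again for $p=3$, is a routine combination of known tools. One stores $w$ in a register of length $n=\lceil\log(N+1)\rceil$ and applies the AND embedding to its bits, for a total of $n+\lfloor(n-1)^2/4\rfloor$ ancillae. Replacing the AND embedding by fast multiplication circuits gives the bound $O(\log N(\log\log N)^{1/2+\epsilon})$ quoted in the Introduction, because each gate costs $O(1)$ ancillae, as in Eq.~\eqref{eq:and}.

\subsection{Study of the recursion}

One layer of residue squaring replaces an operand of $n$ bits by operands of about $\log n$ bits, with total length close to $2n$. As in F\"urer's multiplication algorithm~\cite{furer}, a constant loss per layer accumulates over about $\logs n$ layers.

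\begin{lemma}\label{lem:size}
If $j\ge2$ and $n\le8\tau_j$, then $\alpha(n)\le25\cdot2^j\,n$.
\end{lemma}

\begin{proof}
Let $n>64$ and let $k,t$ be as in Eq.~\eqref{eq:kt}. Then $k\ge10$ and $2n>2^{k-3}\ge k(k-1)$. This gives $4k\le n$ and
\begin{equation}
    tk\le\frac{2nk}{k-1}+k\le\gamma_k\,n,
    \qquad
    \gamma_k=2\left(1+\frac{2}{k-1}\right).
\end{equation}
In terms of $\rho(n)=\alpha(n)/n$, Eq.~\eqref{eq:recursion} yields $\rho(n)\le\gamma_k[\rho(k)+2]+3$. Since $\gamma_k\ge2$,
\begin{equation}\label{eq:step}
    \rho(n)+7\le\gamma_k\,[\rho(k)+7].
\end{equation}

Now take any $n$, set $n_0=n$ and $n_{i+1}=\lceil\log n_i\rceil+3$, and let $I$ be the first index with $n_I\le64$. We have $\rho(n_I)+7\le71$. If $I\ge1$, then $n_I\ge10$ and $n_i-1\ge4(n_{i+1}-1)$ for $i<I$. In all cases, therefore, $\sum_{i=1}^I2/(n_i-1)\le\frac29\cdot\frac43=\frac8{27}$. Iterating Eq.~\eqref{eq:step}, we find
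\begin{equation}
    \rho(n)\le71\,e^{8/27}\,2^I<100\cdot2^I .
\end{equation}
It remains to bound $I$. If $n_i\le8\tau_l$ with $l\ge1$, then $n_{i+1}\le\tau_{l-1}+6\le8\tau_{l-1}$. As $8\tau_2=32$, we obtain $I\le j-2$, and the claim follows. \qed
\end{proof}

\subsection{Results}

Combining the three lemmas gives our main result.

\begin{theorem}\label{thm:upper}
Let $3\le p\le N$ and $\beta=p\log N$. For every $\delta>0$, the $p$-spin model has an exact embedding with separation $\delta$ and
\begin{equation}\label{eq:upper}
    \nanc\le405\,\beta\,2^{\logs\beta}\le810\,p\log N\cdot2^{\logs N}.
\end{equation}
It has the form~\eqref{eq:hamiltonian}, where the $L_j$ do not depend on $\delta$, have integer coefficients of $O(\beta)$ bits, and can be computed in time polynomial in $N$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:penalty} to the powering gadget. Step $j$ of this gadget contains at most two multiplications, each with
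\begin{equation}
    n_B\le e_{j-1}\log N+3\le2e_{j-1}\log N,
\end{equation}
where we used $e_{j-1}\ge2$ and $N\ge3$. Since $\sum_{j=1}^Je_{j-1}\le2p$, the lengths $n_B$ of all multiplications add up to at most $8\beta$. Let $l=\logs\beta$, which is at least $2$. Each $n_B$ is at most $2\beta\le8\tau_l$, so Lemma~\ref{lem:size} bounds the size of a multiplication by $(50\cdot2^l+2)\,n_B$. The register $R$ has length at most $\beta+2\le2\beta$. Altogether,
\begin{equation}
    \nanc\le(50\cdot2^l+2)\,8\beta+2\beta\le405\cdot2^l\beta .
\end{equation}
The second inequality in Eq.~\eqref{eq:upper} holds because $\beta\le N\log N\le2^N$, whence $l\le\logs N+1$.

Every coefficient is obtained by a bounded number of sums and products from the constants $N$, $N^p$, $B$, $q_i$, $r_i$, $Q_i$, $Q$ and from the powers of two that define the registers and the outputs of direct squaring. All of these have $O(\beta)$ bits, since $Q<2^{kt}\le2^{3n}$ in a layer with $n\le2\beta$ input bits. The primes are $O(\beta)$ and can be found by a sieve. \qed
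\end{proof}

We next show that no choice of parameters can do much better. The following bounds allow arbitrary real couplings, which need not respect the permutation symmetry of the model.

\begin{theorem}\label{thm:lower}
Let $3\le p\le N$. Every quadratization of $\Ep$, and hence every exact embedding, satisfies
\begin{align}
    \nanc&\ge\log\frac{N+1}{p},\label{eq:lower1}\\
    \nanc&\ge\sqrt{\frac{p}{\log p}}-\log(N+1)-1.\label{eq:lower2}
\end{align}
\end{theorem}

The proof of Eq.~\eqref{eq:lower1} adapts the device of multiplying over all ancilla configurations, used in Ref.~\cite{boros} for functions with many zeros, in the spirit of Alon and F\"uredi~\cite{alon}. The proof of Eq.~\eqref{eq:lower2} combines the grouping of variables of Ref.~\cite{anthony} with a count of subset sums, of the kind known for geometric progressions~\cite{moulton}.

\begin{proof}
For Eq.~\eqref{eq:lower1}, put $K=2^{\nanc}$ and consider the polynomial
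\begin{equation}
    P(x)=\prod_{y\in\{0,1\}^{\nanc}}\left[\Ep'(x,y)-\Ep(x)\right],
\end{equation}
which we expand without using $x_i^2=x_i$. By Eq.~\eqref{eq:quadratization}, $P$ vanishes on $\{0,1\}^N$. Since $\Ep'$ has degree at most $2<p$, each factor equals $\eta\,(x_1+\dots+x_N)^p$ plus terms of lower degree, with $\eta=(-2)^pN^{1-p}$. Thus $P$ has degree $d=pK$ and leading part $\eta^K(x_1+\dots+x_N)^d$. Suppose that $d\le N$, and form the sum
\begin{equation}
    \sum_{x_1,\dots,x_d\in\{0,1\}}(-1)^{d-x_1-\dots-x_d}\,P(x_1,\dots,x_d,0,\dots,0),
\end{equation}
all of whose terms are zero. A monomial that misses one of $x_1,\dots,x_d$ contributes nothing to this sum. The only other monomial of degree at most $d$ is $x_1\cdots x_d$, which contributes its coefficient $d!\,\eta^K\ne0$. This contradiction shows that $p\,2^{\nanc}\ge N+1$.

For Eq.~\eqref{eq:lower2}, let $\nu=\lfloor\log(N+1)\rfloor$, so that $N/2\le2^\nu-1\le N$. Among the original qubits, choose disjoint blocks of sizes $1,2,\dots,2^{\nu-1}$. Identify the variables within each block, and set to zero the $x_i$ outside the blocks. Every integer weight $0\le w\le N/2$ can still be realized. The effective energy becomes a quadratic function $G$ of $m=\nu+\nanc$ bits, specified by
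\begin{equation}\label{eq:parameters}
    D=\frac{m^2+m+2}{2}\le\frac{(m+1)^2}{2}
\end{equation}
real parameters. Each value of $G$ is the sum of a subset of these parameters. By Eq.~\eqref{eq:quadratization}, so is the value of $\Ep$ at each weight $w\le N/2$.

Let $h=\lceil N/(2p)\rceil$ and $r=\lceil p/2\rceil$. From $p\le N$ we get $h\le N/p$, so the weights $w_j=jh$, for $0\le j<r$, are smaller than $N/2$. The corresponding energies are $-\varepsilon_j$, with $\varepsilon_j=N(1-2w_j/N)^p>0$, and for $j<r-1$
\begin{equation}
    \frac{\varepsilon_{j+1}}{\varepsilon_j}
    =\left(1-\frac{2h}{N-2w_j}\right)^{p}
    \le\left(1-\frac1p\right)^{p}<\frac12 .
\end{equation}
Each $\varepsilon_j$ thus exceeds the sum of all later ones, and the $2^r$ subset sums of these energies are distinct. On the other hand, each such sum is a combination of the $D$ parameters with coefficients in $\{0,1,\dots,r\}$. It follows that $(r+1)^D\ge2^r$. As $p\ge3$ implies $r+1\le p$, we obtain $D\ge p/(2\log p)$. Equation~\eqref{eq:parameters} then gives $m+1\ge\sqrt{p/\log p}$, which implies Eq.~\eqref{eq:lower2}. \qed
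\end{proof}

The two theorems and Eq.~\eqref{eq:onehot} locate $\nmin$ in the main regimes of the model.

\begin{corollary}
Let $N\to\infty$ with $3\le p\le N$.
\begin{enumerate}
    \item For fixed $p$, $\log N-O(1)\le\nmin\le O(\log N\cdot2^{\logs N})$.
    \item $\nmin\le(\log N)^{O(1)}$ if and only if $p\le(\log N)^{O(1)}$.
    \item For $p=\Theta(N)$, $\Omega(\sqrt{N/\log N})\le\nmin\le O(\sqrt N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from Eqs.~\eqref{eq:upper} and~\eqref{eq:lower1}. In the second, the ``if'' part is Eq.~\eqref{eq:upper}, while the ``only if'' part follows from Eq.~\eqref{eq:lower2}, written as $p/\log p\le[\nmin+\log(N+1)+1]^2$. The third follows from Eqs.~\eqref{eq:onehot} and~\eqref{eq:lower2}. \qed
\end{proof}

\subsection{Discussion for quantum annealing}

Equation~\eqref{eq:exact} guarantees that the effective model has the correct low-energy states at the end of the annealing, and no numerical search for its parameters is needed. The powering gadget uses only the fact that $S$ is an integer affine form with $|S|\le N$. Hence it also applies to dense associative memories~\cite{krotov}, whose energy is a sum of $p$th powers of overlaps with $\pm1$ patterns, at the cost~\eqref{eq:upper} per pattern. Arbitrary longitudinal fields and $2$-body Ising terms can be added without further ancillae, provided that the penalty weight is increased. Similarly, fixing the output of one multiplication gadget gives an Ising formulation of $n$-bit factorization with $O(n\,2^{\logs n})$ qubits, whereas the usual multiplication-table encoding has $O(n^2)$~\cite{jiang}.

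Two limitations should be kept in mind. First, the gain of the recursion is asymptotic, and we have not optimized its constants. For $p=3$ and sizes accessible to hardware, the simple schemes of Section~\ref{sec:benchmarks} use fewer qubits. Table~\ref{tab:counts} compares them with the lower bound~\eqref{eq:lower1}, which shows that the binary scheme is within a factor of four of the optimum at the listed sizes. Second, our construction saves qubits by using large coefficients, up to $N^{O(p)}$ in the forms $L_j$. We make no claim about the minimal gap along the annealing path, or about the annealing time.

\begin{table}[tb]
    \centering
    \caption{Number of ancillae for $p=3$, from the formulas of Section~\ref{sec:benchmarks} and from the lower bound~\eqref{eq:lower1}, rounded up.}
    \label{tab:counts}
    \begin{tabular}{rrrrr}
        \toprule
        $N$ & AND embedding & One-hot & Binary and AND & Lower bound\\
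        \midrule
        $4$    & $2$           & $6$  & $4$  & $1$\\
        $15$   & $49$          & $8$  & $6$  & $3$\\
        $255$  & $16\,129$     & $32$ & $20$ & $7$\\
        $2047$ & $1\,046\,529$ & $92$ & $36$ & $10$\\
        \bottomrule
    \end{tabular}
\end{table}

\section{Conclusions and future research directions}
\label{sec:conclusions}

By encoding a recursive residue number system in linear penalties, we have obtained an exact $2$-body Hamiltonian for the ferromagnetic $p$-spin model, for all $3\le p\le N$, with $O(p\log N\cdot2^{\logs N})$ ancillae. At fixed $p$, our lower bound shows that this number is optimal up to a factor $O(2^{\logs N})$. For $p$ proportional to $N$, the one-hot scheme turns out to be optimal up to a factor $O(\sqrt{\log N})$.

We have not settled whether $O(\log N)$ ancillae suffice at fixed $p$. Linear-size multiplication circuits would achieve this, so a negative answer would imply a superlinear circuit lower bound for integer multiplication. The dependence on $p$ is also open: for $p\le\sqrt N$, it lies between $\sqrt p$ and $p$, up to powers of $\log N$. Finally, it would be useful to know how the number of ancillae trades against the range of the couplings, and how much can be saved when small errors in the spectrum are tolerated, as they are in evolutionary searches.

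\end{document}
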